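\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Qtr}[1]{\Q^{\mathrm{tr},#1}}

\begin{document}

\title{Pythagoras numbers of totally real rings through a tower of subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

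\maketitle

\begin{abstract}
To each ring of totally real algebraic integers we attach a tower of subfields, and we show that the Pythagoras number of the ring bounds the length of the tower. Consequently, the ring of integers of an infinite totally real field with the Northcott property has infinite Pythagoras number. This proves a conjecture of Daans, Gajovi\'c, Man and Yatsyna. We also show that there is no universal quadratic form over an infinite real abelian field, nor over the compositum of the totally real fields of degree at most $n$, for any $n\ge2$.
\end{abstract}

\section{Introduction}

In 1921, Siegel \cite{Si21} proved that every totally positive element of a number field is a sum of four squares of the field. For rings of integers there is no such bound. The \emph{Pythagoras number} $P(R)$ of a ring $R$ is the least $m\le\infty$ such that every sum of squares of $R$ is a sum of $m$ squares of $R$, and in 1980 R. Scharlau \cite{Sc80} built a tower of real multiquadratic fields along which $P(\Ocal_K)$ is unbounded. He had to choose the square roots with care. Daans, Gajovi\'c, Man and Yatsyna \cite[Section 1]{DGMY25} conjectured that, in infinite degree, the choice does not matter.

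\begin{conjecture}\label{conj}
Let $S$ be a set of positive integers such that $K=\Q(\sqrt n\colon n\in S)$ has infinite degree over $\Q$. Then $P(\Ocal_K)=\infty$.
\end{conjecture}

A set of algebraic numbers has the \emph{Northcott property} if its subsets of bounded absolute Weil height are finite. Multiquadratic fields have this property, by a theorem of Bombieri and Zannier \cite{BZ01}. A link between the Northcott property and the Pythagoras number is suggested in \cite{DGMY25}, and it can be put as follows.

\begin{question}\label{questN}
Is $P(\Ocal_K)$ infinite for \emph{every} totally real field $K$ of infinite degree with the Northcott property?
\end{question}

Conjecture \ref{conj} is proved in \cite{DGMY25} when $S$ contains infinitely many primes $p\equiv1\pmod4$, and under a slightly weaker condition of the same kind. The proof adds one large square at a time and compares traces. It needs an explicit relative integral basis, and the authors point out that it does not reach the field generated by the $\sqrt{pq}$, for $p$ and $q$ distinct primes. They also obtain $P(\Ocal_K)=\infty$ for the real subfield of $\Q(\mu_{p^\infty})$ when $p\equiv1\pmod 4$. In the other direction, they give totally real fields of infinite degree with $P(\Ocal_K)=1$, $2$ and $3$, so some hypothesis on $K$ is needed.

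A companion problem is the existence of a \emph{universal} quadratic lattice over $\Ocal_K$, that is, a totally positive definite one which represents every totally positive integer. Daans, Kala and Man \cite{DKM24} showed that there is none if $K$ has infinite degree and the subsets of $\Ocal_K$ of bounded house are finite. Together with Widmer and Yatsyna \cite{DKMWY24}, they showed that there is none if $K$ has infinitely many square classes of totally positive units. They checked this last condition for $\Qtr2$ and $\Qtr3$, where $\Qtr n$ is the compositum of the totally real fields of degree at most $n$, and they expect it for all $n\ge2$ \cite[Section 4]{DKMWY24}.

In this paper, we answer Question \ref{questN} positively, and so prove Conjecture \ref{conj}. We too add one square at a time, but we replace the trace by a concave measure of size. No information on integral bases, ramification or Galois groups is then required.

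Given algebraic numbers $x,y,\dots$ and a function $\varphi$, write $\av{\varphi(x,y,\dots)}$ for the mean of $\varphi(\sigma x,\sigma y,\dots)$ over the embeddings $\sigma$ of a number field containing them. For $x$ totally real, put
$$
\Phi(x)=\av{|x|^{1/2}}.
$$
Let $R$ be a ring (with $1$) of totally real algebraic integers, and $K$ its fraction field. For $n\ge0$, consider
$$
K_n=\Q(x\in R\colon \Phi(x)\le10^n).
$$
These fields, which may have infinite degree, form a tower whose union is $K$. Our main result says that a small Pythagoras number forces this tower to be short.

\begin{theorem}[Length of the tower]\label{main}
There are at most $3P(R)+2$ integers $n\ge0$ such that $K_n\ne K_{n+1}$. In particular, if $P(R)$ is finite, then $K$ is generated by a set of elements of $R$ of bounded Weil height.
\end{theorem}

\begin{corollary}\label{corN}
If $K$ is a totally real field of infinite degree and $\Ocal_K$ has the Northcott property, then $P(\Ocal_K)=\infty$.
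\end{corollary}

\begin{corollary}\label{corMulti}
If a totally real field $K$ is an infinite abelian extension of finite exponent of a number field, then $P(\Ocal_K)=\infty$. In particular, Conjecture \ref{conj} is true.
\end{corollary}

Both corollaries are immediate. Under the Northcott property, a set of bounded height generates a number field, which gives the first one. For the second one, an abelian extension of exponent $e$ of a number field $k$ is a compositum of extensions of degree at most $e$. By \cite[Thm. 1]{BZ01}, the maximal abelian extension of $k$ inside the compositum of all such extensions has the Northcott property.

The real subfield of $\Q(\mu_{p^\infty})$ is generated by integers of bounded height, so Theorem \ref{main} says nothing about it. For fields of this kind we use torsion points of tori.

\begin{theorem}\label{main2}
Let $K$ be a real abelian extension of $\Q$ of infinite degree.
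\begin{enumerate}
\item There is no universal quadratic lattice over $\Ocal_K$.
\item If $\Ocal_K$ has an infinite subset of bounded house, or if $2$ is unramified in $K$, then $P(\Ocal_K)=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corCyc}
Let $p$ be any prime. If a real abelian field $K$ contains the cyclotomic $\Z_p$-extension of $\Q$, then $P(\Ocal_K)=\infty$. This covers the real subfields of $\Q(\mu_{p^\infty})$ and of $\Q^{\mathrm{ab}}$. Moreover, $P(\Z[2\cos(2\pi/n)])$ tends to infinity with $n$.
\end{corollary}

Our last result confirms the expectation of \cite{DKMWY24}.

\begin{theorem}\label{main3}
For every $n\ge2$, the field $\Qtr n$ has infinitely many square classes of totally positive units, hence it has no universal quadratic lattice.
\end{theorem}

The second assertion would also follow from the Northcott property for $\Qtr n$. A proof of that property was announced in \cite{Ca26}, but the later paper \cite{Ka26} lists it as open. We do not use it.

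Theorem \ref{main} is proved in Section \ref{secTower}, which uses no outside result. Section \ref{secFacts} gathers what we need from the literature for the rest of the paper. In Section \ref{secMany} we treat the abelian fields with infinitely many small integers, and prove Corollary \ref{corCyc}. The other abelian fields are dealt with in Section \ref{secFew}, where we complete the proof of Theorem \ref{main2}. Section \ref{secUnits} contains the proof of Theorem \ref{main3}.

We were not able to remove the hypothesis from item 2 of Theorem \ref{main2}.

\begin{question}
Is $P(\Ocal_K)$ infinite for every real abelian field $K$ of infinite degree?
\end{question}

A counter-example would be ramified at $2$ and generated by integers of bounded Weil height, while having only finitely many integers of house below any given bound. We know of no abelian field of infinite degree with the last two properties.

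\section{Sums of squares along a tower}\label{secTower}

In this section, $R$ is a ring of totally real algebraic integers with fraction field $K$. Since the square root is subadditive, we have $\Phi(x+y)\le\Phi(x)+\Phi(y)$. We begin with two elementary observations, which will serve again in Section \ref{secFew}.

\begin{lemma}\label{lemEasy}
Let $F$ be a subfield of $K$, and $\gamma\in K\setminus F$.
\begin{enumerate}
\item At least one of $\gamma^2$ and $(\gamma+1)^2$ is not in $F$.
\item Let $x\in K$ be such that $x^2-\gamma^2\in F$. If $x-\gamma$ or $x+\gamma$ lies in $F$, then $x^2=\gamma^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because $2\gamma+1\notin F$. For the second one, changing the sign of $x$ if necessary, write $x=\gamma+u$ with $u\in F$. Then $2u\gamma=(x^2-\gamma^2)-u^2$ lies in $F$, hence $u=0$.
\end{proof}

The next proposition is the heart of the proof. Suppose that $\gamma$ is about as small as an element outside $F$ can be, and that $x$ has nearly the same absolute value as $\gamma$ at most embeddings. At such an embedding, one of $|x+\gamma|$ and $|x-\gamma|$ is close to $2|\gamma|$ and the other is comparatively small. Since $\sqrt2<2$, one of $x\pm\gamma$ is then smaller than $\gamma$ for $\Phi$, and so it falls into $F$.

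\begin{proposition}\label{propKey}
Let $F$ be a proper subfield of $K$, and
$$
a=\inf\{\Phi(y)\colon y\in R\setminus F\}.
$$
Let $\gamma\in R$ satisfy $\gamma^2\notin F$ and $\Phi(\gamma)\le a+2$. Let $s\in F$ be zero or totally positive, and assume that
\begin{equation}\label{eqGap}
2+\av{s^{1/4}}\le a/20.
\end{equation}
If $s+\gamma^2=x_1^2+\dots+x_r^2$ with all $x_i\in R$, then $x_i^2=\gamma^2$ for some $i$.
\end{proposition}
\begin{proof}
Since $s+\gamma^2\notin F$, we may assume that $x_1\notin F$. Consider the following non-negative functions on the set of embeddings of $\Q(s,\gamma,x_1,\dots,x_r)$:
$$
w=(s+\gamma^2)^{1/4},\qquad g=|\gamma|^{1/2},\qquad f=|x_1|^{1/2},\qquad
\rho=(x_2^2+\dots+x_r^2)^{1/4}.
$$
We have $g\le w\le g+s^{1/4}$, $f\le w$ and $\rho^4=w^4-f^4$. By \eqref{eqGap},
$$
\av w\le a+2+\av{s^{1/4}}\le\frac{21a}{20}.
$$
As neither $\gamma$ nor $x_1$ lies in $F$, both $\av g$ and $\av f$ are at least $a$. Therefore,
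\begin{equation}\label{eqClose}
\av{w-g}\le\frac a{20},\qquad \av{w-f}\le\frac a{20},\qquad
\av{|f-g|}\le\frac{2a}{20}.
\end{equation}

We first show that $x_2,\dots,x_r$ lie in $F$. From $\rho^4\le4w^3(w-f)$, H\"older's inequality and \eqref{eqClose}, we get
$$
\av\rho\le\sqrt2\,\av w^{3/4}\av{w-f}^{1/4}\le\frac{\sqrt2\cdot21^{3/4}}{20}\,a<0.7a.
$$
For $i\ge2$ we have $\Phi(x_i)\le\av\rho<a$, hence $x_i\in F$. In particular, $x_1^2-\gamma^2\in F$.

We now show that one of $x_1\pm\gamma$ lies in $F$. At each embedding, the two numbers $|x_1\pm\gamma|$ are $f^2+g^2$ and $|f^2-g^2|$ in some order. So
$$
|x_1+\gamma|^{1/2}+|x_1-\gamma|^{1/2}\le\sqrt2\,w+\bigl(2w|f-g|\bigr)^{1/2}.
$$
Taking means, and using the Cauchy--Schwarz inequality and \eqref{eqClose}, we obtain
$$
\begin{aligned}
\Phi(x_1+\gamma)+\Phi(x_1-\gamma)
&\le\sqrt2\,\av w+\bigl(2\av w\av{|f-g|}\bigr)^{1/2}\\
&\le\frac{21\sqrt2+2\sqrt{21}}{20}\,a<1.95a.
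\end{aligned}
$$
One of the two terms on the left is less than $a$, so one of $x_1\pm\gamma$ lies in $F$. Item 2 of Lemma \ref{lemEasy} gives $x_1^2=\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r\ge1$, and assume that $K_n\ne K_{n+1}$ for at least $3r$ values of $n$. For the first assertion, it is enough to prove that $P(R)\ge r$. Keeping the third of these values, the sixth, and so on, we get integers $n_1,\dots,n_r$ such that
$$
n_1\ge2,\qquad n_{j+1}\ge n_j+3,\qquad K_{n_j}\ne K_{n_j+1}.
$$
Let $a_j$ be the infimum of $\Phi$ on $R\setminus K_{n_j}$. By definition of the tower, $a_j\ge10^{n_j}$, and there is $y_j\in R\setminus K_{n_j}$ with $\Phi(y_j)\le\min(a_j+1,10^{n_j+1})$. By Lemma \ref{lemEasy}, we can choose $\gamma_j\in\{y_j,y_j+1\}$ with $\gamma_j^2\notin K_{n_j}$. We have
$$
\gamma_j\in K_{n_j+1},\qquad \Phi(\gamma_j)\le a_j+2,\qquad \Phi(\gamma_j)\le10^{n_j+1}+1.
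$$
Put $s_0=0$ and $s_j=\gamma_1^2+\dots+\gamma_j^2$. For $i<j$, the exponents $n_i+1$ are distinct and lie between $3$ and $n_j-2$. Hence $s_{j-1}\in K_{n_j}$ and
$$
2+\av{s_{j-1}^{1/4}}\le2+\sum_{i<j}\Phi(\gamma_i)\le2\cdot10^{n_j-2}<\frac{a_j}{20}.
$$
So Proposition \ref{propKey} applies with $F=K_{n_j}$: every representation of $s_j$ as a sum of squares of $R$ has a term equal to $\gamma_j^2$. The other terms form a representation of $s_{j-1}$. By induction, every representation of $s_r$ has at least $r$ terms, hence $P(R)\ge r$.

If $P(R)$ is finite, the tower is stationary, so $K=K_n$ for some $n$. The logarithmic Weil height of an algebraic integer $x$ is $\av{\log\max(1,|x|)}$, which is at most $\Phi(x)$. This gives the second assertion.
\end{proof}

\section{Notation and results from the literature}\label{secFacts}

\begin{notation}
\begin{enumerate}
\item For $x$ totally real, $\|x\|=\av{x^2}^{1/2}$. This is a Euclidean norm, and it is at most the house of $x$ (the largest absolute value of a conjugate).
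\item A \emph{cyclotomic integer} is an algebraic integer of $\Q^{\mathrm{ab}}\subseteq\C$. If it is real, it is totally real.
\item $\Gm^k=(\C^\times)^k$. A \emph{torsion coset} is the translate of a connected algebraic subgroup by a point of finite order.
\item For $\theta\in\R^k$, $e(\theta)=(e^{i\theta_1},\dots,e^{i\theta_k})$.
\item A Laurent polynomial $f$ in $k$ variables with algebraic coefficients is \emph{real} if $\tilde f(\theta)=f(e(\theta))$ is real for every $\theta\in\R^k$.
\item A \emph{quadratic lattice} over $\Ocal_K$ is a finitely generated torsion-free $\Ocal_K$-module $\Lcal$ with a quadratic map $Q\colon\Lcal\to\Ocal_K$.
\end{enumerate}
\end{notation}

The first fact is due to Loxton \cite{Lo72}. It is often quoted with the house, but it is proved with the mean square (see also \cite[Section 9]{CMS11}).

\begin{theorem}\label{thmLoxton}
For each $B$ there is $\ell$ such that every cyclotomic integer $x$ with $\av{|x|^2}\le B$ is a sum of at most $\ell$ roots of unity.
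\end{theorem}

\begin{theorem}[Laurent \cite{La84}]\label{thmLaurent}
The Zariski closure of a set of torsion points of $\Gm^k$ is a finite union of torsion cosets.
\end{theorem}

The idea of combining these two theorems in order to study equations in cyclotomic integers comes from Dvornicich and Zannier \cite{DZ07}. We will also need the two criteria recalled in the introduction.

\begin{theorem}[{\cite[Section 3]{DKM24}}]\label{thmDKM}
Let $K$ be a totally real field of infinite degree. If every subset of $\Ocal_K$ of bounded house is finite, then there is no universal quadratic lattice over $\Ocal_K$.
\end{theorem}

\begin{theorem}[{\cite[Section 3]{DKMWY24}}]\label{thmUnits}
Over the ring of integers of a totally real field, a totally positive definite quadratic lattice of rank $r\ge2$ represents at most $2r-2$ square classes of totally positive units.
\end{theorem}

A lattice of rank $1$ clearly represents at most one such class.

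\section{Abelian fields with many small integers}\label{secMany}

At a common zero of $r-1$ real functions, the Hessian of the sum of their squares has rank at most $r-1$. This is a classical way to bound Pythagoras numbers from below (compare \cite{CDLR82}). The following proposition transfers it to cyclotomic integers.

\begin{proposition}\label{propTorus}
Let $r\ge2$, and let $f$ be a real Laurent polynomial in $k$ variables. Assume that $\tilde f$ has a zero at which its Hessian has rank at least $r$. Let $Y$ be the set of torsion points $\xi\in\Gm^k$ such that $f(\xi)$ is a sum of $r-1$ squares of real cyclotomic integers. Then $Y$ is not Zariski dense in $\Gm^k$.
\end{proposition}
\begin{proof}
Assume that $Y$ is dense. For $\xi\in Y$, write $f(\xi)=x_1^2+\dots+x_{r-1}^2$. The conjugates of $f(\xi)$ are bounded independently of $\xi$, and the $x_j$ are totally real, so the $\|x_j\|$ are bounded. By Theorem \ref{thmLoxton}, each $x_j$ is a sum of $\ell_j$ roots of unity, with $\ell_j\ge0$ bounded. Since $\Gm^k$ is irreducible, we may replace $Y$ by a dense subset on which the $\ell_j$ are constant.

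Let $m=\ell_1+\dots+\ell_{r-1}$. Split the coordinates of $\Gm^m$ into blocks of sizes $\ell_1,\dots,\ell_{r-1}$, and let $\lambda_j$ be the sum of the coordinates of the $j$-th block. For each $\xi\in Y$ there is a torsion point $\eta\in\Gm^m$ such that
\begin{equation}\label{eqSystem}
f(\xi)=\sum_{j=1}^{r-1}\lambda_j(\eta)^2\qquad\textrm{and}\qquad
\lambda_j(\eta)=\lambda_j(\eta^{-1})\quad\textrm{for every }j,
\end{equation}
the last equations saying that the $x_j$ are real. The equations \eqref{eqSystem} hold on the Zariski closure of the set of these points $(\xi,\eta)$. By Theorem \ref{thmLaurent}, this closure contains a torsion coset whose projection to $\Gm^k$ is dense.

Let $d$ be the dimension of this coset. Its points with coordinates of modulus $1$ are the $(e(\alpha(t)),e(\beta(t)))$, $t\in\R^d$, for some affine maps $\alpha\colon\R^d\to\R^k$ and $\beta\colon\R^d\to\R^m$ whose linear parts are integer matrices. The projection being dense, the linear part of $\alpha$ has rank $k$, so $\alpha$ is onto. By \eqref{eqSystem}, the functions $h_j(t)=\lambda_j(e(\beta(t)))$ are real valued, and
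$$
\tilde f\circ\alpha=h_1^2+\dots+h_{r-1}^2.
$$
Choose $t_0$ such that $\alpha(t_0)$ is the given zero of $\tilde f$. As $\alpha$ is affine and onto, the Hessian of the left-hand side at $t_0$ has rank at least $r$. All the $h_j$ vanish at $t_0$, so the Hessian of the right-hand side is $2\sum_j dh_j(t_0)^2$, which has rank at most $r-1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemFamily}
Let $K$ be a real abelian field such that $\|\cdot\|$ is bounded on an infinite subset of $\Ocal_K$. There are $k\ge1$, a real Laurent polynomial $g$ in $k$ variables, and a Zariski dense set $X$ of torsion points of $\Gm^k$, such that $g(X)\subseteq\Ocal_K$ and $\tilde g$ has a zero at which $d\tilde g\ne0$.
\end{lemma}
\begin{proof}
By Theorem \ref{thmLoxton}, there is $\ell$ such that infinitely many elements of $\Ocal_K$ are sums of exactly $\ell$ roots of unity. Let $\lambda$ be the sum of the coordinates of $\Gm^\ell$, and $Z$ the set of torsion points $\eta$ with $\lambda(\eta)\in\Ocal_K$. On some irreducible component $V$ of the Zariski closure of $Z$, the function $\lambda$ is not constant. The set $Z\cap V$ is dense in $V$, and $V$ is a torsion coset by Theorem \ref{thmLaurent}.

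Write $V=\eta_0\,\iota(\Gm^k)$, where $\eta_0$ is a torsion point and $\iota$ is an isomorphism onto a subtorus. Put $h(z)=\lambda(\eta_0\iota(z))$, and let $X$ be the set of $z$ such that $\eta_0\iota(z)\in Z$. Then $X$ is a dense set of torsion points and $h(X)\subseteq\Ocal_K$. The equation $\lambda(\eta)=\lambda(\eta^{-1})$ holds on $Z$, hence on $V$, so $h$ is real.

Since $e(\R^k)$ is Zariski dense, $\tilde h$ is not constant. On the non-empty open set where $d\tilde h\ne0$, the map $\tilde h$ is open, so it takes a rational value $b/c$, with $b,c\in\Z$. We take $g=ch-b$.
\end{proof}

\begin{theorem}\label{thmMany}
Let $K$ be a real abelian field such that $\|\cdot\|$ is bounded on an infinite subset of $\Ocal_K$. No totally positive definite quadratic lattice over $\Ocal_K$ represents all the sums of squares of $\Ocal_K$. In particular, $P(\Ocal_K)=\infty$ and there is no universal quadratic lattice over $\Ocal_K$.
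\end{theorem}
\begin{proof}
Let $(\Lcal,Q)$ be totally positive definite of rank $n\ge1$. Diagonalize $Q$ over $K$. Each coefficient is totally positive, hence it is a sum of four squares of $K$ by \cite{Si21}. So $Q$ is a sum of $4n$ squares of $K$-linear forms. Since $\Lcal$ is finitely generated, there is an integer $N\ge1$ such that $N^2Q(v)$ is a sum of $4n$ squares of $\Ocal_K$ for every $v\in\Lcal$.

Let $r=4n+1$, and let $g$ and $X$ be as in Lemma \ref{lemFamily}. On $(\Gm^k)^r$, consider
$$
f(z_1,\dots,z_r)=N^2\bigl(g(z_1)^2+\dots+g(z_r)^2\bigr).
$$
If $\tilde g(\theta)=0$ and $d\tilde g(\theta)\ne0$, then $\tilde f$ vanishes at $(\theta,\dots,\theta)$ and its Hessian there has rank $r$. The set $X^r$ is Zariski dense. By Proposition \ref{propTorus}, it contains a point $(\xi_1,\dots,\xi_r)$ at which $f$ is not a sum of $4n$ squares of real cyclotomic integers. So $g(\xi_1)^2+\dots+g(\xi_r)^2$ is a sum of squares of $\Ocal_K$ which $Q$ does not represent.
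\end{proof}

\begin{proof}[Proof of Corollary \ref{corCyc}]
Let $E$ be the cyclotomic $\Z_p$-extension of $\Q$. The field $\Q(\mu_{p^\infty})$ has degree at most $p$ over $E$, and it is spanned over $\Q$ by roots of unity. Their traces down to $E$ are integers of house at most $p$ which span $E$, so there are infinitely many of them. Hence Theorem \ref{thmMany} applies to every real abelian field containing $E$.

For the last assertion, fix $r\ge2$ and apply Proposition \ref{propTorus} to
$$
f=(z_1+z_1^{-1})^2+\dots+(z_r+z_r^{-1})^2,
$$
at the zero $(\pi/2,\dots,\pi/2)$ of $\tilde f$. Some non-zero polynomial $D$ vanishes on $Y$. If $n>\deg D$, then $D(\xi)\ne0$ for some $\xi\in\mu_n^r$. The number $f(\xi)$ is a sum of $r$ squares of $\Z[2\cos(2\pi/n)]$, and not of fewer.
\end{proof}

\section{Fields with few small integers}\label{secFew}

The argument of Proposition \ref{propKey} does not work with $\|\cdot\|$ instead of $\Phi$, because both $x_1+\gamma$ and $x_1-\gamma$ may be larger than $\gamma$. When $2$ is unramified, a division by $2$ makes up for this.

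\begin{proposition}\label{propOdd}
Let $K$ be a totally real field of infinite degree in which $2$ is unramified. If every subset of $\Ocal_K$ on which $\|\cdot\|$ is bounded is finite, then $P(\Ocal_K)=\infty$.
\end{proposition}
\begin{proof}
Let $s=b_1^2+\dots+b_m^2$, with $b_j\in\Ocal_K$. It is enough to find $\gamma\in\Ocal_K$ such that every representation of $s+\gamma^2$ as a sum of squares of $\Ocal_K$ has a term equal to $\gamma^2$.

Let $B\ge\av s+4$ be so large that
\begin{equation}\label{eqB}
\sqrt{2(a+1)^2+\av s}+2\sqrt a<2a\qquad\textrm{for every }a\ge B.
\end{equation}
The integers $x$ of $K$ with $\|x\|\le B$ generate a number field $F$, which contains the $b_j$. Let $a>B$ be the minimum of $\|\cdot\|$ on $\Ocal_K\setminus F$. By Lemma \ref{lemEasy}, there is $\gamma\in\Ocal_K$ with $\gamma^2\notin F$ and $\|\gamma\|\le a+1$.

Suppose that $s+\gamma^2=x_1^2+\dots+x_r^2$ in $\Ocal_K$, say with $x_1\notin F$. Taking means, we get
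$$
\|x_1\|^2\le(a+1)^2+\av s\qquad\textrm{and}\qquad
\sum_{i\ge2}\|x_i\|^2\le2a+1+\av s\le3a<a^2.
$$
So $x_2,\dots,x_r$ lie in $F$, and so does $x_1^2-\gamma^2$. By the parallelogram law, we can choose the signs in
$$
u=\sum_j\pm b_j+\sum_{i\ge2}\pm x_i\in F\qquad\textrm{and}\qquad v=x_1\pm\gamma
$$
in such a way that $\|u\|^2\le\av s+3a\le4a$ and $\|v\|^2\le2(a+1)^2+\av s$. Modulo $2\Ocal_K$, we have
$$
(u+v)^2\equiv s+\gamma^2+x_1^2+\dots+x_r^2\equiv0.
$$
Since $2$ is unramified, $(u+v)/2$ is an algebraic integer. Its norm $\|(u+v)/2\|$ is less than $a$ by \eqref{eqB}, so it lies in $F$. Hence $v\in F$, and $x_1^2=\gamma^2$ by Lemma \ref{lemEasy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\|\cdot\|$ is bounded on an infinite subset of $\Ocal_K$, both items follow from Theorem \ref{thmMany}. If not, then every subset of $\Ocal_K$ of bounded house is finite. Item 1 then follows from Theorem \ref{thmDKM}, and item 2 from Proposition \ref{propOdd}.
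\end{proof}

\section{Case $K=\Qtr n$}\label{secUnits}

In this section, we prove Theorem \ref{main3}. The cases $n=2$ and $n=3$ are in \cite[Section 4]{DKMWY24}, so we fix $n\ge4$ and write $K=\Qtr n$. Let $W=V\rtimes S_n$, where $V\subseteq\F_2^n$ is the subspace of vectors of even weight. We see $W$ as the group of signed permutations with an even number of sign changes.

\begin{lemma}\label{lemGroup}
Let $k$ be a number field. No Galois extension of $k$ with group $W$ is contained in $Kk$.
\end{lemma}
\begin{proof}
Let $q\ge4$ be the largest power of $2$ with $q\le n$. The Sylow $2$-subgroups of $S_n$ have nilpotency class $q/2$ (see \cite{Kal48}). The group of a finite Galois extension of $k$ inside $Kk$ is a quotient of a subgroup of a power of $S_n$, so its $2$-subgroups have class at most $q/2$.

Let $c$ be the cycle $(1\,2\,\dots\,q)$, let $e_1$ be the first basis vector of $\F_2^n$, and put $v=(1+c)e_1\in V$. The commutator $[v,c,\dots,c]$, with $q/2$ copies of $c$, is $(1+c)^{q/2+1}e_1$. It is not zero, because the annihilator of $e_1$ in $\F_2[T]$, with $T$ acting as $c$, is generated by $(1+T)^q$, and $q/2+1<q$. So the $2$-subgroup $V\rtimes\langle c\rangle$ of $W$ has class greater than $q/2$.
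\end{proof}

\begin{lemma}\label{lemPoly}
Let $k$ be a number field. There is a monic $f\in\Z[T]$ of degree $n$, whose roots are positive real numbers with product $1$, such that $f(T^2)$ is irreducible over $k$ with Galois group $W$.
\end{lemma}
\begin{proof}
For $b=(b_1,\dots,b_{n-1})$, write
$$
f_b=T^n+b_1T^{n-1}+\dots+b_{n-1}T+(-1)^n.
$$
The equation $f_b=\prod_i(T-y_i^2)$ defines a map from the torus $y_1\cdots y_n=1$ to the space of the $b$. Over the locus where $2\,\mathrm{disc}(f_b)$ is invertible, this map is an \'etale Galois cover with group $W$, defined over $\Z$, and the torus is geometrically irreducible. By Hilbert's irreducibility theorem, there is $b\in\Z^{n-1}$ such that $f_b(T^2)$ has Galois group $W$ over $k$.

By Chebotarev's theorem, we can choose for each conjugacy class of $W$ a prime of $k$, not dividing $2\,\mathrm{disc}(f_b)$, at which it is the Frobenius class. Let $M$ be a positive integer divisible by all these primes. The Frobenius class at a prime depends only on the reduction of $b$. So, if $b'\equiv b\pmod M$, the Galois group of $f_{b'}(T^2)$ over $k$ meets every conjugacy class of $W$, hence it is $W$. As $W$ is transitive on the $\pm y_i$, this polynomial is irreducible. This applies to
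$$
f=T\prod_{i=1}^{n-1}(T-iM)+(f_b-T^n),
$$
which is monic, is congruent to $f_b$ modulo $M$, and has constant term $(-1)^n$.

At the points $(i+\frac12)M$, for $0\le i\le n-1$, the first summand has alternating signs and absolute value at least $(M/2)^n$, whereas the second one is $O(M^{n-1})$. So $f$ has $n-1$ positive roots if we take $M$ large enough. The product of all the roots is $1$, so the last one is positive too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $u_1,\dots,u_j$ be totally positive units of $K$, and put $k=\Q(\sqrt{u_1},\dots,\sqrt{u_j})$. Let $u$ be a root of the polynomial $f$ given by Lemma \ref{lemPoly}. It is a totally positive unit of degree $n$, so it lies in $K$.

If some $u/u_i$ were a square in $K$, then $\sqrt u$ would lie in $Kk$. Since $Kk/k$ is Galois and $f(T^2)$ is irreducible over $k$, the field $Kk$ would contain the splitting field of $f(T^2)$, which contradicts Lemma \ref{lemGroup}. So no finite list of totally positive units of $K$ meets all their square classes. By Theorem \ref{thmUnits}, there is no universal quadratic lattice over $\Ocal_K$.
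\end{proof}

\end{document}
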